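\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathcal U}
\newcommand{\Jmin}{J^{\mathrm{min}}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}\quad}

\begin{document}
\title[Minimal idempotents of Floyd-Auslander systems]{Counting the minimal idempotents of Floyd-Auslander systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
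Fuhrmann and Liu showed that a minimal Floyd-Auslander system is non-tame if and only if its Ellis semigroup has more than continuum many minimal idempotents, and that this is the case precisely when infinitely many stages of its construction have at least two full-height rectangles.

We give a short, self-contained proof. One observation about addition in the odometer produces a sequence of times along which entire fibres are independent. Distinct free ultrafilters then yield distinct minimal idempotents, so that in the non-tame case there are exactly $2^{2^{\aleph_0}}$ of them.
\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a continuous self-map of a compact metric space $X$. The pointwise limits of its iterates form the \emph{Ellis semigroup} $E(X)$. The system $(X,T)$ is \emph{non-tame} if $E(X)$ contains a topological copy of $\beta\N$, in which case $E(X)$ has the largest possible cardinality $2^{\cc}$, where $\cc=2^{\aleph_0}$.

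It is natural to ask which algebraic part of a non-tame Ellis semigroup accounts for its size. Glasner and Glasner \cite{GG} studied systems with $2^\cc$ minimal left ideals, and Kellendonk \cite{Kel} gave conditions under which the structure group has cardinality $2^\cc$. Neither phenomenon occurs for an almost one-to-one extension of an odometer, see \cite{ABKL,Kel}. For such a system, the size of the minimal ideal comes down to the size of the set $\Jmin(X)$ of minimal idempotents.

\paragraph{Main result}
Floyd-Auslander systems go back to \cite{Floyd,Aus}. They are extensions of odometers whose fibres are points or intervals, obtained by repeatedly cutting rectangles into thinner ones of full or half height. We write $Q(n)$ for the set of positions which keep their full height at stage $n$; precise definitions are given in Section~\ref{sec:FA}. Haddad and Johnson \cite{HJ} determined the idempotents when there are countably many interval fibres, and Glasner and Megrelishvili \cite{GM} proved that the classical example is tame. The general case is the main theorem of Fuhrmann and Liu \cite[Theorem~1]{FL}, which we state here with the exact cardinality added.

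\begin{introthm}\label{thm:main}
For a minimal Floyd-Auslander system $(X,T)$, the following are equivalent.
\begin{enumerate}
\item $(X,T)$ is non-tame;
\item $|\Jmin(X)|>\cc$;
\item the set $\Lambda=\{n\in\N\colon |Q(n)|\geq2\}$ is infinite.
\end{enumerate}
If these conditions hold, then $|\Jmin(X)|=2^\cc$.
\end{introthm}

The difficulty lies in (3)$\Rightarrow$(2). The proof in \cite{FL}, which is the only one we are aware of, distinguishes three cases (one with two subcases) according to how the translates of $Q(n)$ meet the half-height positions. In each case, it builds nets of times from an uncountable \emph{choice domain} in the full shift. A further construction then converts the resulting idempotents into minimal ones while keeping them distinct.

Two changes make these steps unnecessary. First, we work next to the point of the odometer whose $n$-th digit is $\max Q(n)$ for every $n$. Adding a positive integer to this point must increase some digit, and that digit then leaves $Q(n)$. This replaces the case distinction. Second, we separate \emph{entire fibres} along a single sequence of times. Ultrafilter limits along this sequence then remain distinct after composition with \emph{any} map that preserves fibres, so no special minimal idempotent has to be constructed.

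From \cite{FL} we keep the skew-product description of the systems, the idea of storing binary sequences in the digits indexed by $\Lambda$, and the idea of obtaining minimal idempotents by composing with a map that collapses all fibres. Embedding $\beta\N$ by means of an independent sequence is a classical device from the theory around Rosenthal's dichotomy and the work of Bourgain, Fremlin and Talagrand \cite{Ros,BFT}; see \cite{KL} for independence in dynamics. Apart from the definition of the systems, our proof relies only on elementary general topology.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:prep}, we show that independence of entire fibres gives $2^\cc$ minimal idempotents. Section~\ref{sec:proof} establishes this independence and proves Theorem~\ref{thm:main}.

\section{Preliminaries and background}\label{sec:prelim}

\subsection{Idempotents and ultrafilters}
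As in \cite{FL}, $E(X)$ is the closure of $\{T^t\colon t\in\N\}$ in $X^X$, where $\N=\{1,2,\ldots\}$. It is a compact Hausdorff space and a semigroup under composition, and $|E(X)|\leq|X^X|\leq 2^\cc$. For idempotents $e,f\in E(X)$, write $e\leq f$ if $e=ef$. An idempotent $f$ is \emph{minimal} if $e\leq f$ implies $f\leq e$. This agrees with the other usual definitions, see \cite[Theorem~2.9]{HS}.

We regard $\beta\N$ as the space of ultrafilters on $\N$. For a sequence $(x_\ell)$ in a compact Hausdorff space, the map $\U\mapsto\lim_{\ell\to\U}x_\ell$ is continuous on $\beta\N$. By a classical theorem of Posp\'i\v{s}il \cite{Pos},
\begin{equation}\label{eq:pos}
|\beta\N|=|\beta\N\setminus\N|=2^\cc .
\end{equation}
We recall the standard reason. The indicator functions of finite unions of intervals with rational endpoints form a countable dense subset of $\{0,1\}^\R$, so $\beta\N$ maps onto $\{0,1\}^\R$.

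\subsection{Floyd-Auslander systems}\label{sec:FA}
Fix integers $p_n\geq2$, and put $[p_n]=\{0,\ldots,p_n-1\}$, $P_0=1$ and $P_n=p_1\cdots p_n$. The odometer is the compact group $\Sigma=\prod_{n\in\N}[p_n]$, with addition carrying towards higher positions. It contains $\Z$ as a subgroup, and $\N$ is dense in it. The first $m$ digits of $\alpha\in\Sigma$ encode the residue $\sum_{r\leq m}\alpha_rP_{r-1}$ of $\alpha$ modulo $P_m$. In particular, adding a multiple of $P_{n-1}$ to $\alpha$ leaves the digits below position $n$ unchanged, and the resulting digits at positions $n,\ldots,m$ depend on $\alpha$ only through $\alpha_n,\ldots,\alpha_m$.

Consider the self-maps
\[
\lambda_0(z)=z/2,\qquad \lambda_1(z)=z,\qquad \lambda_2(z)=(z+1)/2
\]
of $[0,1]$. For each $n\in\N$ and $j\in[p_n]$, choose $\lambda^n_j\in\{\lambda_0,\lambda_1,\lambda_2\}$. Let $H_0(n)$, $Q(n)$ and $H_2(n)$ be the sets of those $j$ for which $\lambda_j^n$ equals $\lambda_0$, $\lambda_1$ and $\lambda_2$, respectively. For $\alpha\in\Sigma$ and $z\in[0,1]$, put
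\[
\varphi^n_\alpha=\lambda^1_{\alpha_1}\circ\cdots\circ\lambda^n_{\alpha_n},\qquad
\varphi_\alpha(z)=\lim_{n\to\infty}\varphi_\alpha^n(z),\qquad
[\alpha,z]=(\alpha,\varphi_\alpha(z)).
\]
Each $\varphi_\alpha$ is affine. It is non-constant exactly when $\alpha_n\in Q(n)$ for all large $n$. Let $X\subseteq\Sigma\times[0,1]$ be the compact set of all points $[\alpha,z]$, with coordinate projections $\pi_1$ and $\pi_2$. The \emph{fibre} $L_\alpha=\pi_1^{-1}(\alpha)$ satisfies
\begin{equation}\label{eq:nested}
\pi_2(L_\alpha)\subseteq\varphi_\alpha^n([0,1])\qquad(n\in\N).
\end{equation}

\begin{defn}
Suppose that
\begin{itemize}
\item[(F1)] $0\notin Q(n)$ for infinitely many $n$, and $p_m-1\notin Q(m)$ for infinitely many $m$;
\item[(F2)] $Q(n)\neq\emptyset$ for all large $n$.
\end{itemize}
Then $T[\alpha,z]=[\alpha+1,z]$ defines a continuous self-map of $X$, and $(X,T)$ is called a \emph{Floyd-Auslander system} \cite{HJ,FL}.
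\end{defn}

Note that $T^t(L_\alpha)=L_{\alpha+t}$, and that $L_0$ is a singleton by (F1). We need only the easy half of the minimality criterion \cite[Theorem~3.4]{HJ}.

\begin{lem}\label{lem:minimal}
If $(X,T)$ is minimal and $i\in\{0,2\}$, then $H_i(n)\neq\emptyset$ for infinitely many $n$.
\end{lem}
\begin{proof}
Suppose $H_2(n)=\emptyset$ for $n>N$. As $\lambda_0$ and $\lambda_1$ fix $0$, the invariant set $\{[\alpha,0]\colon\alpha\in\Sigma\}$ is the graph of the continuous function $\alpha\mapsto\varphi^N_\alpha(0)$, and hence closed. It is not all of $X$, because (F2) provides an interval fibre. For $H_0$, use the points $[\alpha,1]$.
\end{proof}

\noindent\textbf{Standing assumption.}
We assume that $Q(n)\neq\emptyset$ for \emph{all} $n$. To arrange this, take $N$ with $Q(n)\neq\emptyset$ for $n>N$, and replace every $\lambda^n_j$ with $n\leq N$ by $\lambda_1$. The map $(\alpha,y)\mapsto(\alpha,\varphi_\alpha^N(y))$, formed with the original $\varphi^N_\alpha$, conjugates the new system to the original one, and $\Lambda$ changes only by a finite set.

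\section{Preparations}\label{sec:prep}
Throughout this section, $(X,T)$ is a Floyd-Auslander system.

\subsection{Collapsing the fibres}
For $f\in E(X)$, let $\theta(f)\in\Sigma$ be the first coordinate of $f[0,0]$. Then
\[
f(L_\alpha)\subseteq L_{\alpha+\theta(f)}\qquad(\alpha\in\Sigma),
\]
since this holds for the iterates of $T$ and passes to pointwise limits. Thus $\theta\colon E(X)\to\Sigma$ is a continuous homomorphism. It is onto because its image is compact and contains $\N$. The compact semigroup $E_0=\theta^{-1}(0)$ consists of the elements that map each fibre into itself, and it contains every idempotent of $E(X)$.

The following is a well-known feature of almost one-to-one extensions, cf.\ \cite{ABKL} and \cite[Lemma~3.7]{FL}.

\begin{lem}\label{lem:collapse}
There is $v\in E_0$ such that $fv\in\Jmin(X)$ for all $f\in E_0$.
\end{lem}
\begin{proof}
For $\alpha\in\Sigma$, the maps in $E_0$ which are constant on $L_\alpha$ form a closed two-sided ideal $C_\alpha$ of $E_0$. It is non-empty: if $\theta(g)=-\alpha$ and $\theta(h)=\alpha$, then $g$ maps $L_\alpha$ into the singleton $L_0$, so $hg\in C_\alpha$. Finitely many non-empty ideals always intersect (multiply one element from each). By compactness, there is $v\in\bigcap_\alpha C_\alpha$.

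For $f\in E_0$, the map $u=fv\in E_0$ is constant on each fibre, so $ue=u$ for all $e\in E_0$. Hence $u$ is an idempotent, and $u\leq e$ for every idempotent $e$. In particular, $u$ is minimal.
\end{proof}

\subsection{A criterion for many minimal idempotents}

\begin{prop}\label{prop:criterion}
Let $A_0,A_1\subseteq X$ be disjoint closed sets, and let $(t_\ell)$ be a sequence in $\N$ which tends to $0$ in $\Sigma$. Suppose that for each $S\subseteq\N$, there is $\alpha^S\in\Sigma$ with
\begin{equation}\label{eq:indep}
T^{t_\ell}(L_{\alpha^S})\subseteq A_1\quad(\ell\in S),\qquad
T^{t_\ell}(L_{\alpha^S})\subseteq A_0\quad(\ell\notin S).
\end{equation}
Then $(X,T)$ is non-tame and $|\Jmin(X)|=2^\cc$.
\end{prop}
\begin{proof}
Take $v$ from Lemma~\ref{lem:collapse}. For $\U\in\beta\N$, put $f_\U=\lim_{\ell\to\U}T^{t_\ell}$. Since $v$ maps $L_{\alpha^S}$ into itself, \eqref{eq:indep} gives
\[
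f_\U v(L_{\alpha^S})\subseteq A_1\quad\text{if }S\in\U,\qquad
f_\U v(L_{\alpha^S})\subseteq A_0\quad\text{if }S\notin\U .
\]
So $f_\U v$ determines $\U$. The continuous map $\U\mapsto f_\U v$ is therefore an embedding of $\beta\N$ into $E(X)$, and $(X,T)$ is non-tame. If $\U$ is free, then $\theta(f_\U)=\lim_{\ell\to\U}t_\ell=0$, and so $f_\U v\in\Jmin(X)$. By \eqref{eq:pos}, $|\Jmin(X)|=2^\cc$.
\end{proof}

\begin{rem}
Choice domains of the full shift are the indicator functions of independent families of subsets of $\N$. In \cite{FL}, idempotents are indexed by the subsets of an uncountable choice domain. As $2^{\aleph_1}=\cc$ is consistent with ZFC, one should use a choice domain of cardinality $\cc$ there; one exists by the Fichtenholz--Kantorovich theorem. In the above proof, \eqref{eq:pos} takes care of this point.
\end{rem}

\section{Independent fibres and the proof of Theorem~\ref{thm:main}}\label{sec:proof}
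Let $(X,T)$ be a minimal Floyd-Auslander system. Define $\gamma\in\Sigma$ by
\[
\gamma_n=\max Q(n)\qquad(n\in\N),
\]
and for each $n\in\Lambda$, fix $b_n\in Q(n)$ with $b_n<\gamma_n$. For $i\in\{0,2\}$, put
\[
I_i=\lambda_i([0,1]),\qquad I_i'=\lambda_{2-i}\circ\lambda_{2-i}([0,1]).
\]
These two intervals are disjoint: $I_0=[0,\frac12]$ and $I_0'=[\frac34,1]$, while $I_2=[\frac12,1]$ and $I_2'=[0,\frac14]$.

The next lemma provides a time at which the height of a fibre reveals whether its $n$-th digit was $\gamma_n$ or $b_n$.

\begin{lem}\label{lem:key}
For each $n\in\Lambda$, there are $i=i(n)\in\{0,2\}$, $M=M(n)>n$ and a positive multiple $t=t(n)$ of $P_{n-1}$ with the following property. Whenever $\alpha\in\Sigma$ satisfies $\alpha_r\in Q(r)$ for $r<n$ and $\alpha_r=\gamma_r$ for $n<r\leq M$, we have
\[
\pi_2(L_{\alpha+t})\subseteq I_i\quad\text{if }\alpha_n=\gamma_n,\qquad
\pi_2(L_{\alpha+t})\subseteq I_i'\quad\text{if }\alpha_n=b_n .
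\]
\end{lem}
\begin{proof}
Put $d=(\gamma_n-b_n)P_{n-1}$, so that $0<d<P_n$. By (F1), there is $m>n$ with $\gamma_m<p_m-1$. The integer $G=\sum_{r\leq m}\gamma_rP_{r-1}$ is then less than $P_m-P_{m-1}$, whence $G<G+d<P_m$. Consequently, $(\gamma+d)_r>\gamma_r=\max Q(r)$ for some $r\leq m$. Let $q$ be the first position with $(\gamma+d)_q\notin Q(q)$. Then $n\leq q\leq m$, and we define $i$ by $(\gamma+d)_q\in H_i(q)$.

By Lemma~\ref{lem:minimal}, there are positions $M>k>m$ and digits $j\in H_{2-i}(k)$ and $j'\in H_{2-i}(M)$. Choose $t\in\N$ with
\begin{equation}\label{eq:t}
t\equiv(\gamma_n-b_n)P_{n-1}+(j-\gamma_k)P_{k-1}+(j'-\gamma_M)P_{M-1}\pmod{P_M}.
\end{equation}
Note that $P_{n-1}$ divides $t$. Now let $\alpha$ be as in the statement.

Suppose $\alpha_n=\gamma_n$. Since $t\equiv d\pmod{P_m}$, the digits of $\alpha+t$ are those of $\alpha$ below position $n$, and those of $\gamma+d$ at positions $n,\ldots,m$. Hence $(\alpha+t)_r\in Q(r)$ for $r<q$, and $(\alpha+t)_q\in H_i(q)$. That is, $\varphi^q_{\alpha+t}=\lambda_i$.

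Suppose $\alpha_n=b_n$. By \eqref{eq:t}, adding $t$ replaces the digits $b_n,\gamma_k,\gamma_M$ at positions $n,k,M$ by $\gamma_n,j,j'$, and changes no other digit up to position $M$. Hence $\varphi^M_{\alpha+t}=\lambda_{2-i}\circ\lambda_{2-i}$.

Both inclusions now follow from \eqref{eq:nested}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $\Lambda$ is infinite. Choose $n_1<n_2<\cdots$ in $\Lambda$ such that all $i(n_\ell)$ have the same value $i$, and $n_{\ell+1}>M(n_\ell)$ for all $\ell$. The times $t_\ell=t(n_\ell)$ tend to $0$ in $\Sigma$, as $P_{n_\ell-1}$ divides $t_\ell$. For $S\subseteq\N$, let $\alpha^S$ be obtained from $\gamma$ by lowering the digit at position $n_\ell$ to $b_{n_\ell}$ for each $\ell\in S$. Lemma~\ref{lem:key} applies to $\alpha^S$ at every $n_\ell$, and yields \eqref{eq:indep} with $A_0=\pi_2^{-1}(I_i)$ and $A_1=\pi_2^{-1}(I_i')$. By Proposition~\ref{prop:criterion}, (1) and (2) hold, and $|\Jmin(X)|=2^\cc$.

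Assume now that $\Lambda$ is finite. Here, a standard count suffices, cf.\ \cite{HJ,GM}. The fibre $L_\alpha$ is an interval only if $\alpha_n=\gamma_n$ for all large $n$, so the set $D$ of such $\alpha$ is countable. Let $f\in E(X)$. If $\alpha+\theta(f)\notin D$, then $f$ maps $L_\alpha$ to the single point of $L_{\alpha+\theta(f)}$. For each of the countably many remaining $\alpha$, the function $z\mapsto\pi_2(f[\alpha,z])$ is a pointwise limit of the affine maps $\varphi_{\alpha+t}$. It is thus affine, and determined by its values at $0$ and $1$. Altogether, $f$ is determined by $\theta(f)$ and countably many real numbers, so
\[
|E(X)|\leq\cc\cdot\cc^{\aleph_0}=\cc .
\]
Therefore (2) fails, and by \eqref{eq:pos}, so does (1).
\end{proof}

\end{document}
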